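# Rigid strata and isolated elements

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $\mathbf k$ is an algebraically closed field of any characteristic and $G$ is a connected reductive group over $\mathbf k$. We write $\lambda(G)$ for the set of Levi subgroups of parabolic subgroups of $G$, and call $L\in\lambda(G)$ proper if $L\ne G$. The group $G\times Z_G^0$ acts on $G$ by $(g,z):x\mapsto gxg^{-1}z$. The word *orbit* always refers to this action.

Lusztig [L15] partitioned $G$ into finitely many strata. In [L23] he called a stratum *rigid* if it is a finite union of orbits, and he defined the induction of strata from $L\in\lambda(G)$ to $G$. The main result of that paper, [L23, 1.9], is the following.

(a) *A stratum of $G$ is rigid if and only if it is not induced from a stratum of a proper Levi subgroup.*

Thus rigid strata are analogous to the rigid unipotent classes of [S82]. In §1 we give a short proof of (a), including the existence of induction. In §2, which the proof does not use, we recall how (a) leads to the classification of rigid strata.

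**0.2.** The proof in [L23] constructs induction by means of a lemma on the invariant subspaces of a semisimple operator commuting with a torus. It then invokes the finite partition of $G$ into pieces from [L84, 3.1], places each piece in a stratum, and determines which pieces contain finitely many orbits.

We need neither that lemma nor the pieces. We show instead that each side of 0.1(a) says that all elements of the stratum are isolated. One direction is a count of eigenvalues in the adjoint representation. The other uses the finiteness of the root system and of the set of unipotent classes.

Several ideas are borrowed. Combining a generic central translation with the transitivity of truncated induction is Lusztig's idea [L23, 1.4, 1.6]. Isolated elements, and the Levi subgroup used at the end of the proof of 1.4, come from [L84, 2.6, 3.1]. The finiteness of the set of isolated orbits and the use of roots to find generic translates are also known, see [L03, 2.7 and §3]; both are proved here. Carnovale [Ca20] uses transitivity in a similar way to show that strata are unions of sheets. The contribution of this note is the shorter route to 0.1(a).

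**0.3.** *Notation.* For a connected reductive group $H$, let $Z_H$ be its centre, $Z_H^0$ its connected centre, $W_H$ its Weyl group, and $\hat W_H$ the set of irreducible $\mathbf Q[W_H]$-modules up to isomorphism. Put $W=W_G$. The Jordan decomposition of $x$ is written $x_sx_u$, and $Z_G^0(s)$ is the identity component of the centralizer of $s$. Once a maximal torus $T$ of $G$ is chosen, $U_\alpha$ denotes the root subgroup of a root $\alpha:T\to\mathbf k^*$.

The proof uses four standard facts.

(a) For $x\in G$, the group $Z_G^0(x_s)$ is reductive and contains $x_s$ and $x_u$. For $s\in T$, the group $Z^0_G(s)$ is generated by $T$ and the $U_\alpha$ with $\alpha(s)=1$. See [B91, 11.12] and [C85, 3.5.3, 3.5.4].

(b) The centralizer of a torus $S\subset G$ belongs to $\lambda(G)$. If $S\subset T$, it is generated by $T$ and the $U_\alpha$ with $\alpha$ trivial on $S$. Every $L\in\lambda(G)$ equals $Z_G(Z_L^0)$. See [MT11, §12.2].

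(c) A connected reductive group $H$ has finitely many unipotent classes [L76]. The Springer correspondence [L84] attaches an element $\rho_u^H\in\hat W_H$ to the class of a unipotent $u\in H$ with the trivial local system.

(d) Let $L\in\lambda(G)$, let $s\in L$ be semisimple, and let $u$ be a unipotent element of $H=Z_L^0(s)$. The truncated inductions below are defined and satisfy
$$j_{W_H}^{W}(\rho_u^H)=j_{W_L}^{W}\,j_{W_H}^{W_L}(\rho_u^H).$$
Here $W_H\subset W_L\subset W$ are formed with respect to a maximal torus of $H$. See [LS79, 3.2] and [L15, 1.1(a), 2.1].

## 1. Rigidity and induction

**1.1.** For $x\in G$, put
$$\rho_x^G=j_{W_H}^W(\rho^H_{x_u}),\qquad\text{where } H=Z_G^0(x_s).$$
The *strata* of $G$ are the nonempty fibres of $x\mapsto\rho_x^G$, see [L15, 2.1, 2.3]. We write $\rho^G_\Sigma$ for the value taken on a stratum $\Sigma$.

The representation $\rho_x^G$ depends only on the conjugacy class of the pair $(H,x_u)$. Multiplying $x$ by an element of $Z_G^0$ does not change this pair. Hence every stratum is a union of orbits.

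(a) *If $L\in\lambda(G)$ contains $Z_G^0(x_s)$, then $x\in L$ and $\rho_x^G=j_{W_L}^W(\rho_x^L)$.*

Indeed, $x\in L$ by 0.3(a). Also $Z_L^0(x_s)=Z_G^0(x_s)$, so the equality is 0.3(d).

**Lemma 1.2.** *Let $L\in\lambda(G)$ and $x\in L$. Then $\rho^G_{xz}=j_{W_L}^W(\rho_x^L)$ for all $z$ in a dense open subset of $Z_L^0$.*

Put $s=x_s$ and choose a maximal torus $T$ of $L$ containing $s$. It is a maximal torus of $G$ and contains $Z_L^0$. If a root $\alpha$ is nontrivial on $Z_L^0$, then $z\mapsto\alpha(sz)$ is nonconstant on this torus. So the conditions $\alpha(sz)\ne1$, for all such $\alpha$, define a dense open subset of $Z_L^0$.

For $z$ in this subset, 0.3(a),(b) give $Z_G^0(sz)\subset L$. Since $(xz)_s=sz$, we may apply 1.1(a) to $xz$. As $\rho_{xz}^L=\rho_x^L$, this gives the required equality. ∎

**1.3.** Let $\Sigma'$ be a stratum of $L\in\lambda(G)$. A stratum $\Sigma$ of $G$ is *induced* from $\Sigma'$ if for each $x\in\Sigma'$ there is a dense open subset $\mathcal O$ of $Z_L^0$ with $x\mathcal O\subset\Sigma$. Two dense open subsets of $Z_L^0$ always meet, so Lemma 1.2 gives the following.

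(a) *Exactly one stratum $\Sigma$ of $G$ is induced from $\Sigma'$. It is characterized by $\rho^G_\Sigma=j_{W_L}^W(\rho^L_{\Sigma'})$.*

The definition in [L23, 1.6] specifies a particular $\mathcal O$ for each $x$. By the uniqueness in (a), it yields the same stratum.

We call $x\in G$ *isolated* if no proper Levi subgroup contains $Z_G^0(x_s)$.

**Proposition 1.4.** *For a stratum $\Sigma$ of $G$, the following are equivalent.*

(i) *$\Sigma$ is a finite union of orbits.*

(ii) *$\Sigma$ is not induced from a stratum of a proper Levi subgroup.*

(iii) *Every element of $\Sigma$ is isolated.*

(i) ⇒ (ii). Suppose that $\Sigma$ is induced from a stratum of a proper Levi subgroup $L$. Then $x\mathcal O\subset\Sigma$ for some $x\in L$ and some dense open $\mathcal O\subset Z_L^0$. Choose a maximal torus of $L$ containing $s=x_s$. Since $L\ne G$, some root $\alpha$ is nontrivial on $Z_L^0$, by 0.3(b). The nonconstant function $z\mapsto\alpha(sz)$ takes infinitely many values on the irreducible variety $\mathcal O$.

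Now $\alpha(sz)$ is an eigenvalue of $\mathrm{Ad}(sz)$, the semisimple part of $\mathrm{Ad}(xz)$. So infinitely many scalars occur as eigenvalues of $\mathrm{Ad}(y)$ with $y\in\Sigma$. The finite set of eigenvalues of $\mathrm{Ad}(y)$ depends only on the orbit of $y$. Hence (i) fails.

(ii) ⇒ (iii). Suppose that $x\in\Sigma$ and that a proper Levi subgroup $L$ contains $Z_G^0(x_s)$. By 1.1(a) and 1.3(a), $\Sigma$ is induced from the stratum of $L$ containing $x$. Hence (ii) fails.

(iii) ⇒ (i). Fix a maximal torus $T$. Every orbit in $\Sigma$ contains an element $x$ with $x_s\in T$. Put $H=Z_G^0(x_s)$. Then $x_s\in Z_H$ and $x_u\in H$, so the orbit of $x$ is determined by three data:

- the group $H$;
- the coset $x_sZ_G^0$ in $Z_H$;
- the $H$-conjugacy class of $x_u$.

By 0.3(a), $H$ is determined by a set of roots, so there are finitely many possibilities for it. The Levi subgroup $Z_G(Z_H^0)$ contains $H$, so by (iii) it equals $G$. Thus $Z_H^0\subset Z_G^0$, and $Z_H/Z_G^0$ is finite. Finally, $H$ has finitely many unipotent classes by 0.3(c). Hence $\Sigma$ contains finitely many orbits. ∎

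**1.5.** The equivalence of (i) and (ii) is 0.1(a). Let $\hat W_G^*$ be the set of all $\rho_x^G$ with $x\in G$. By 1.3(a), the result can also be stated as in [L23, 1.10].

(a) *A stratum $\Sigma$ fails to be rigid if and only if $\rho^G_\Sigma\in j_{W_L}^W(\hat W_L^*)$ for some proper $L\in\lambda(G)$.*

## 2. Comparison with unipotent classes

**2.1.** Suppose now that $G$ is almost simple. Let $G^{(2)}$ be a group of the same type in characteristic $2$. For $L\in\lambda(G)$, let $L^{(2)}$ be a corresponding Levi subgroup of $G^{(2)}$, with Weyl group $W_L$. Let $X_L\subset\hat W_L$ be the set of representations attached by 0.3(c) to the unipotent classes of $L^{(2)}$; distinct classes give distinct representations. We quote two results.

(a) We have $X_L=\hat W_L^*$ for every proper $L$. We have $X_G\subset\hat W_G^*$, and the complement has one element in types $G_2$ and $E_8$ and is empty in the other types. See [L15, 1.2, 1.5, 2.3–2.5].

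(b) Under the Springer correspondence, induction of unipotent classes from $L^{(2)}$ to $G^{(2)}$ becomes $j_{W_L}^W:X_L\to X_G$. See [LS79, 3.5], as recalled in [L23, 2.2].

**2.2.** A unipotent class is called rigid if it is not induced from a proper Levi subgroup. By 1.5(a) and 2.1(a), the non-rigid strata of $G$ correspond to the elements of $\bigcup_{L\ne G}j_{W_L}^W(X_L)$. By 2.1(b), the non-rigid unipotent classes of $G^{(2)}$ correspond to the same set. Taking complements gives:

(a) *The rigid strata of $G$ are indexed by the rigid unipotent classes of $G^{(2)}$, together with one further element when $G$ has type $G_2$ or $E_8$.*

This reduction is due to Lusztig [L23, 2.4, 2.5]. We do not revisit his explicit lists or his comparison with the rigid unipotent classes in the other characteristics.
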